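\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Splitting theorems in sub-Riemannian geometry]{Splitting and almost splitting theorems for sub-Riemannian manifolds with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Cheeger--Gromoll splitting theorem, together with the almost rigidity theorems of Abresch--Gromoll and Cheeger--Colding, for the Carnot--Carath\'eodory distance of a totally geodesic Riemannian foliation under the curvature bounds of Baudoin and Garofalo. No sectional curvature bound, Yang--Mills condition or restriction on abnormal geodesics is required.
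\end{abstract}

\maketitle

\section{Introduction}

The splitting theorem of Cheeger and Gromoll \cite{CG} says that a complete Riemannian manifold with $\Ric\geq 0$ that contains a line, meaning an isometric copy of $\R$, is a product $\R\times N$. Abresch and Gromoll \cite{AG} and Cheeger and Colding \cite{CC} showed that this rigidity is stable, and their results underlie the structure theory of Ricci limit spaces. All of these theorems start from the Laplacian comparison theorem for the distance function.

In sub-Riemannian geometry, a counterpart to lower Ricci bounds was found by Baudoin and Garofalo \cite{BG}; see also \cite{GT}. It is known to imply Li--Yau inequalities, Liouville and Bonnet--Myers theorems \cite{BG} and volume doubling \cite{BBG}. The splitting theorem has been missing from this list. Gigli's metric splitting theorem \cite{Gigli} does not apply, as even the Heisenberg group fails the synthetic curvature-dimension conditions \cite{Juillet}. The classical proof does not apply either. The comparison theorems available in this generality \cite{BGKT,BY} concern approximating Riemannian distances, and degenerate in the sub-Riemannian limit.

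More is known under stronger assumptions. On Sasakian manifolds there is a comparison theorem for the Carnot--Carath\'eodory distance itself \cite{AL,LL,BGKT}, which above dimension $3$ uses separate bounds on the holomorphic sectional curvature and on the rest of the Ricci curvature. Cavalletti and Mondino \cite{CM} obtained a splitting at the level of measure spaces from the measure contraction property, for essentially non-branching, infinitesimally Hilbertian spaces. In Carnot groups of step $2$, every line is a coset of a horizontal one-parameter subgroup \cite{Kishimoto,HL}.

Our aim is to prove the splitting theorem and its stable version from the Baudoin--Garofalo bounds alone. Throughout, $(M,g)$ is a complete connected Riemannian manifold with a foliation whose leaves are totally geodesic and for which $g$ is bundle-like. We write $V$ for the tangent bundle of the leaves, $H=V^\perp$, $n$ for the rank of $H$, and $d$ for the Carnot--Carath\'eodory distance of $(H,g_H)$. The curvature assumption is that for constants $K\geq0$ and $\rho,\kappa>0$,
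\begin{equation}\tag{$C_K$}
\cR(v,\lambda)\geq -K|v|^2+\rho|\lambda|^2,\qquad \sum_i|T(v,E_i)|^2\leq\kappa|v|^2
\end{equation}
for all $v\in H$ and $\lambda\in V^*$. Here $E_i$ is an orthonormal frame for $H$, $T$ is the torsion of the Bott connection and $\cR$ is the Baudoin--Garofalo tensor, recalled in Section \ref{S:CP}. For manifolds with transverse symmetries, $(C_K)$ is equivalent to the generalized curvature-dimension inequality $CD(-K,\rho,\kappa,n)$ of \cite{BG}. We do not treat abstract diffusion operators satisfying that inequality.

Our first result is the splitting theorem.

\begin{thmA}
Suppose that $M$ satisfies $(C_0)$ and that $(M,d)$ contains a line $\gamma$. Then the Busemann function
\[ b(x)=\lim_{t\to\infty}\big(d(x,\gamma(t))-t\big) \]
is smooth and constant on leaves, and $\nabla b$ is a unit horizontal field, parallel for the Bott connection. Its flow identifies $M$ with $\R\times N$, where $N=b^{-1}(0)$. Under this identification the leaves are the translates of the leaves in $N$, the transverse metric is $dt^2+h_N$ with $h_N$ the transverse metric of $N$, and every curve $\R\times\{y\}$ is a line for $d$.
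\end{thmA}

The bundle $H$ itself need not be a product, as the Heisenberg group shows. For Sasakian and K-contact manifolds we shall see that it is exactly a Heisenberg factor that splits off from the universal cover.

The second result is uniform over the whole class.

\begin{thmB}
For each $\varepsilon>0$ there are $\delta,\nu>0$, depending only on $\varepsilon$, $n$ and $\kappa/\rho$, with the following property. Suppose that $M$ satisfies $(C_\delta)$, that $d(o,p_\pm)\geq1/\delta$, and that the excess
\[ e(x)=d(x,p_+)+d(x,p_-)-d(p_+,p_-) \]
satisfies $e(o)\leq\delta$. Then $e(x)\leq\varepsilon$ whenever $d(o,x)<1/\varepsilon$. Moreover, the ball of radius $1/\varepsilon$ about $o$ in the Riemannian extension $g_\nu$ of $g_H$ is within Gromov--Hausdorff distance $\varepsilon$ of a ball in a metric product $\R\times Y$.
\end{thmB}

The metric $g_\nu$, defined in \eqref{E:gnu}, is obtained by normalizing the metric on the leaves and then shrinking it.

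The main step, Theorem \ref{T:flat}, shows that the distance from a remote point is almost constant along the leaves. For Carnot groups, estimates of this kind are known to give vertical invariance of horofunctions \cite{FN}. In general the second variation of length contains a non-local term of no definite sign, caused by the non-commutativity of the holonomy. We prove that this term cannot keep a long geodesic stable. Theorems A and B then reduce to Riemannian statements about the metrics $g_\nu$ with $\nu$ large. Section \ref{S:EX} contains applications, and an example showing that a lower bound on the horizontal Ricci curvature cannot replace the bound on $\cR$.

\section{Computation}\label{S:CP}

Let $D$ be the Levi-Civita connection of $g$. The Bott connection is defined, for $X,Y$ horizontal and $U,U'$ vertical, by
\begin{gather*}
\nabla_XY=(D_XY)_H,\qquad \nabla_UY=[U,Y]_H,\\
\nabla_XU=[X,U]_V,\qquad \nabla_UU'=(D_UU')_V.
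\end{gather*}
It is metric, it preserves $H$ and $V$, and its torsion is $T(A,B)=-[A_H,B_H]_V$; see \cite[\S2]{BGKT}. We denote its curvature by $R$. Locally the foliation is given by a Riemannian submersion, whose base we call a local quotient. The transverse metric is the pull-back of the metrics of the local quotients.

\begin{definition}
For $v\in H$ and $\lambda\in V^*$, let $\Ric_H(v,v)=\sum_i\ip{R(E_i,v)v}{E_i}$ be the Ricci curvature of the local quotient, and set
\[ \cR(v,\lambda)=\Ric_H(v,v)+\sum_i\lambda\big((\nabla_{E_i}T)(v,E_i)\big)+\frac14\sum_{i,j}\lambda\big(T(E_i,E_j)\big)^2. \]
\end{definition}

This tensor does not involve the vertical metric $g_V$. We assume $(C_K)$ from now on. Taking $v=0$ shows that the values of $T$ span $V$. Thus $H$ has step $2$, and the rank $m$ of $V$ is at most $n(n-1)/2$. Since $d$ dominates the Riemannian distance, $(M,d)$ is a proper geodesic space. In step $2$ there are no strictly abnormal minimizers, so all unit speed minimizers are smooth \cite[Chapter 12]{ABB}.

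A horizontal field is called basic if it descends to the local quotients. The leaves are totally geodesic exactly when the flows of basic fields map plaques isometrically to plaques. Hence lifting the local projections of a horizontal curve gives a local isometry between the leaves at its two ends. We call this map the holonomy of the curve. Its differential is $\nabla$-parallel transport in $V$.

\begin{lemma}\label{L:curv}
If $X,Y$ are basic and $U$ is vertical, then $T(X,Y)$ is a Killing field on each plaque, and
\[ R(X,U)=0,\qquad R(X,Y)U=(\nabla_UT)(X,Y). \]
\end{lemma}

\begin{proof}
The fields whose flows map plaques isometrically to plaques form a Lie algebra. It contains $[X,Y]$ and the basic field $[X,Y]_H$, and so it contains $T(X,Y)$.

Basic fields are parallel in vertical directions, $\nabla_XY$ is basic and $[X,U]$ is vertical. Therefore $R(X,U)Y=0$. On vertical fields $\nabla_X$ is the Lie derivative along $X$. This preserves the Levi-Civita connections of the plaques, so $R(X,U)$ also vanishes on $V$. Finally, the Jacobi identity gives
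\[ R(X,Y)U=[[X,Y]_V,U]-\nabla_{[X,Y]_V}U=-\nabla_U[X,Y]_V=(\nabla_UT)(X,Y).\qedhere \]
\end{proof}

Let $\pi\colon F\to M$ be the universal cover of a leaf. Given $z\in F$, vectors $v,w\in H_{\pi(z)}$ extend to parallel sections of the flat bundle $\pi^*H$. Applying $T$ to these sections gives a Killing field $\tau(v,w)$ on $F$, of length at most $\sqrt\kappa\,|v||w|$ everywhere. We use these fields to normalize the vertical metric. For the general theory of bounded Killing fields, see \cite{XN}.

\begin{lemma}\label{L:norm}
The metric $g_V$ can be changed, keeping $g$ complete and the leaves totally geodesic, so that the following hold with $\kappa_1=n^5\kappa/\rho$.
\begin{enumerate}
\item $\cR(v,\lambda)\geq-K|v|^2+|\lambda|^2$.
\item Each $F$ has a Lie algebra $\fb(F)$ of Killing fields, of dimension at most $n^4$, with an $\ad$-invariant inner product such that
\begin{equation}\label{E:quot}
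|U|=\min\{|\xi| : \xi\in\fb(F),\ \xi(z)=U\}\qquad\text{for all } U\in T_zF.
\end{equation}
\item The fields $\tau(v,w)$ lie in $\fb(F)$, and $\sum_i|\tau(v,E_i)|^2\leq\kappa_1|v|^2$ in the norm of $\fb(F)$.
\item The holonomy of a horizontal curve extends to an isometry $F\to F'$, which maps $\fb(F)$ isometrically onto $\fb(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
First multiply $g_V$ by $1/\rho$. This replaces $\rho,\kappa$ by $1,\kappa/\rho$.

Each $F$ is complete and the fields $\tau(v,w)$ span its tangent spaces. So $F$ is homogeneous, and in particular real analytic. Consequently every isometry between connected open subsets of two such covers $F,F'$ extends to a global isometry \cite[Chapter VI, Corollary 6.4]{KN}.

Let $\fb(F)$ be the space of all bounded Killing fields on $F$. Its dimension $k$ is at most $m(m+1)/2\leq n^4$. It is invariant under the isometry group, and so it is a Lie algebra. The John ellipsoid of the supremum norm defines an inner product on $\fb(F)$ with
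\[ \|\xi\|_\infty\leq|\xi|\leq\sqrt k\,\|\xi\|_\infty. \]
This gives (3). By uniqueness of the John ellipsoid, every isometry $F\to F'$ induces an isometry $\fb(F)\to\fb(F')$. In particular the inner product is $\ad$-invariant.

Define a new metric $g_V'$ on $F$ by the right hand side of \eqref{E:quot}. It is preserved by all isometries of the old metrics. So it descends to the leaves, the elements of $\fb(F)$ remain Killing, and (4) holds. If we trivialize a foliated chart by holonomy along radial curves in the local quotient, then $g_V'$ does not depend on the transverse variable. Thus it is smooth on $M$. The leaves remain totally geodesic because holonomy preserves $g_V'$. Lastly $g_V'\geq g_V$, which preserves completeness and can only decrease the norm on $V^*$. This gives (1).
\end{proof}

The change of metric does not affect $d$, $\cR$ or the Bott connection on $H$. We adopt it until the end of Section \ref{S:SP}. Let $G$ be the connected group of isometries of $F$ generated by $\fb(F)$, with its bi-invariant metric. By \eqref{E:quot}, each orbit map $G\to F$ is a Riemannian submersion. Hence the leaves now have non-negative sectional curvature.

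For $\nu>0$ we set
\begin{equation}\label{E:gnu}
g_\nu=g_H\oplus\nu^{-1}g_V
\end{equation}
and write $d_\nu$ for the distance of this complete metric. Clearly $d_\nu\leq d$.

\begin{lemma}\label{L:gnu}
The Ricci curvature of $g_\nu$ is at least $-K-\kappa_1/(2\nu)$. Furthermore, for all $x,y\in M$ there is a point $x'$ with $d(x,x')\leq d_\nu(x,y)$ that is joined to $y$ by a vertical curve of $g$-length at most $\sqrt\nu\,d_\nu(x,y)$.
\end{lemma}

\begin{proof}
For $v\in H$ and $U\in V$, put $\lambda=g_\nu(U,\cdot)$. O'Neill's formulas \cite[9.36]{Besse} give
\[ \Ric^{g_\nu}(v+U,v+U)=\cR(v,\lambda)+\Ric^F(U,U)-\frac1{2\nu}\sum_i|T(v,E_i)|^2, \]
and the first claim follows.

For the second we use the commutation of the horizontal and vertical geodesic flows, as in \cite{GMG}. The Hamiltonian of $g_\nu$ is $h_H+\nu h_V$, where $h_H(p)=\frac12|p_H|^2$ and $h_V(p)=\frac12|p_V|^2$. Both functions are invariant under $\nabla$-parallel transport, so up to sign their Poisson bracket is $p(T(p_H^\sharp,p_V^\sharp))=0$. Their flows therefore preserve $|p|$, are complete, and commute. Let $p$ be the initial covector of a $g_\nu$-minimizer from $x$ to $y$, parametrized on $[0,1]$, so that $d_\nu(x,y)^2=|p_H|^2+\nu|p_V|^2$. Following the flow of $h_H$ and then that of $\nu h_V$, each for unit time, joins $x$ to $y$ by a horizontal curve of length $|p_H|$ and a vertical curve of $g$-length $\nu|p_V|$.
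\end{proof}

We now compute the second variation of a minimizer whose end point is free to move in its leaf. Fix $p\in M$ and a cover $\pi\colon F\to M$ of a leaf, and put $f=d(p,\pi(\cdot))$. Suppose that $\phi$ is smooth near $z\in F$, and
\begin{equation}\label{E:touch}
\phi\leq f \text{ near } z,\qquad \phi(z)=f(z)=L>0.
\end{equation}
Let $\sigma\colon[0,L]\to M$ be a unit speed minimizer from $p$ to $\pi(z)$, with velocity $S$. Extend $\lambda=d\phi_z$ to a parallel section of $V^*$ along $\sigma$. For horizontal vectors along $\sigma$, define $J$ and $q$ by
\begin{align*}
\ip{JX}{Y}&=\lambda(T(X,Y)),\\
q(Y)&=\ip{R(Y,S)S}{Y}+\lambda\big((\nabla_YT)(S,Y)\big)+\tfrac14|JY|^2.
\end{align*}
The point of these definitions is that
\begin{equation}\label{E:trace}
\tr q=\cR(S,\lambda).
\end{equation}
For a horizontal field $Y$ along $\sigma$, let $\xi_Y(s)\in\fb(F)$ be the image of $\tau(S(s),Y(s))$ under the holonomy of $\sigma|_{[s,L]}$. It is smooth in $s$, since a Killing field is determined by its $1$-jet. Finally, define a skew form on $\fb(F)$ by
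\[ \omega(\xi,\xi')=\lambda\big([\xi,\xi'](z)\big). \]

\begin{theorem}\label{T:second}
Assume \eqref{E:touch}. If $Y$ is a smooth horizontal field along $\sigma$, with compact support in $(0,L)$ and $\int_0^L\xi_Y\,ds=0$, then
\[ \int_0^L\Big(\big|\nabla_SY+\tfrac12JY\big|^2-q(Y)\Big)ds-\iint_{r<s}\omega\big(\xi_Y(r),\xi_Y(s)\big)\,dr\,ds\geq0. \]
\end{theorem}

\begin{proof}
To begin with we do not impose the integral condition. Cover $\sigma$ by a finite chain of foliated charts. For small $u$, let $\sigma_u$ be the horizontal curve starting at $p$ that has the same local projections as $s\mapsto\exp_{\sigma(s)}(uY(s))$. Its end point lies in the plaque through $\pi(z)$, and we regard it as a point of $F$ near $z$.

Write $S=\partial_s\sigma_u$ and $W=\partial_u\sigma_u=Y+Z$, with $Y$ horizontal and $Z$ vertical. This extends the given $Y$. For all $u$, the field $Y$ vanishes near both ends and $Z$ vanishes near $s=0$. Splitting the identity $\nabla_SW-\nabla_WS=T(S,W)$ into components gives
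\begin{equation}\label{E:var}
\nabla_WS=\nabla_SY,\qquad \nabla_SZ=T(S,Y).
\end{equation}

Let $\mathcal E(u)=\frac12\int_0^L|S|^2ds$. The length of $\sigma_u$ is at most $\mathcal E(u)+L/2$, with equality at $u=0$. So by \eqref{E:touch} the function
\[ \Phi(u)=\mathcal E(u)-\phi(\sigma_u(L)) \]
has a local minimum at $0$. By \eqref{E:var}, the equation $\Phi'(0)=0$ reads
\begin{equation}\label{E:first}
\int_0^L\ip{\nabla_SY}{S}\,ds=\int_0^L\lambda(T(S,Y))\,ds.
\end{equation}
This holds for every horizontal $Y$ with compact support in $(0,L)$.

Now suppose that $\zeta=\int_0^L\xi_Y\,ds$ vanishes. Identify the vertical spaces along $\sigma$ with $T_zF$ by holonomy. Then $Z(s)=\int_0^s\xi_Y(r)(z)\,dr$ at $u=0$. Thus $Z(L)=0$, and the Hessian of $\phi$ does not contribute to $\Phi''(0)$. By \eqref{E:var} and Lemma \ref{L:curv},
\begin{align*}
\mathcal E''(0)&=\int_0^L\Big(|\nabla_SY|^2-\ip{R(Y,S)S}{Y}+\ip{\nabla_S\nabla_WY}{S}\Big)ds,\\
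\nabla_S\nabla_WZ&=\nabla_W\big(T(S,Y)\big)+R(S,Y)Z\\
&=(\nabla_YT)(S,Y)+2(\nabla_ZT)(S,Y)+T(\nabla_SY,Y)+T(S,\nabla_WY).
\end{align*}
We have $\Phi''(0)=\mathcal E''(0)-\int_0^L\lambda(\nabla_S\nabla_WZ)\,ds$. The two terms containing $\nabla_WY$ cancel by \eqref{E:first}. Since $-\lambda(T(\nabla_SY,Y))=\ip{\nabla_SY}{JY}$, completing the square gives
\[ 0\leq\Phi''(0)=\int_0^L\Big(\big|\nabla_SY+\tfrac12JY\big|^2-q(Y)-2\lambda\big((\nabla_ZT)(S,Y)\big)\Big)ds. \]
Holonomy preserves the connections of the leaves. So, writing $\xi=\xi_Y$ and evaluating all fields at $z$,
\begin{align*}
2\int_0^L\lambda\big((\nabla_ZT)(S,Y)\big)ds&=2\iint_{r<s}\lambda\big(\nabla_{\xi(r)}\xi(s)\big)\,dr\,ds\\
&=\iint_{r<s}\lambda\big([\xi(r),\xi(s)]\big)\,dr\,ds+\lambda(\nabla_\zeta\zeta).
\end{align*}
As $\zeta=0$, this proves the theorem.
\end{proof}

\section{General distance estimates}\label{S:DE}

We wish to contradict Theorem \ref{T:second} when $\lambda\neq0$ and $L$ is large. We control only the trace of $q$, and the double integral may well be larger than the single one. The following lemma deals with both difficulties. The idea is that if the double integral cannot be neglected, then repeating two suitable variations $P$ times each gains an amount of order $P^2$ at a cost of order $P$.

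\begin{lemma}\label{L:osc}
Given $n,k$ and $\Omega$, there is a constant $L_0$ with the following property. Let $L\geq L_0$ and let $\omega$ be a skew form on $\R^k$ of norm at most $\Omega$. For $s\in[0,L]$, let $C(s)\colon\R^n\to\R^k$ be linear maps with $\|C(s)\|\leq1$, and let $q_s$ be quadratic forms on $\R^n$ with $\tr q_s\geq10n$, both continuous in $s$. Then there is $y\in C_c^\infty((0,L),\R^n)$ with $\int Cy\,ds=0$ and
\[ I(y):=\int\big(|y'|^2-q_s(y)\big)ds-\iint_{r<s}\omega\big(Cy(r),Cy(s)\big)\,dr\,ds<0. \]
\end{lemma}

\begin{proof}
\emph{Step 1.} We find $L_1$ and $B$, depending only on $n,k,\Omega$, such that every open subinterval of length $L_1$ contains the support of some $y$ with $|y|\leq B$ and $I(y)\leq-1$. By translation we may take the subinterval to be $(0,L_1)$.

Let $e_1,\dots,e_n$ be the standard basis. Put $c=(Ce_1,\dots,Ce_n)\in\R^{kn}$, and let $\hat\omega$ be the direct sum of $n$ copies of $\omega$. For a scalar function $h$,
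\begin{equation}\label{E:Q}
\sum_iI(he_i)\leq Q(h;\omega,c):=n\int(h'^2-10h^2)-\iint_{r<s}\hat\omega\big(hc(r),hc(s)\big).
\end{equation}
Let $\mathcal W$ be the set of skew forms of norm at most $\Omega$. Let $\mathcal K$ be the closed ball of radius $\sqrt n$ in $L^\infty([0,1],\R^{kn})$, with the weak-$*$ topology. Both sets are compact. For a tuple $\mathbf h=(h_1,\dots,h_P)$ in $C_c^\infty(0,1)$, define a function on $\mathcal W\times\mathcal K^P$ by
\[ Q_{\mathbf h}(\omega,c_1,\dots,c_P)=\sum_iQ(h_i;\omega,c_i)-\sum_{i<j}\hat\omega\Big(\int h_ic_i,\int h_jc_j\Big). \]
It is continuous, because weak-$*$ convergence in $\mathcal K$ implies uniform convergence of the primitives of $h_ic_i$. If $j_1<\dots<j_P$ are integers and $h=\sum_ih_i(\cdot-j_i)$, then
\begin{equation}\label{E:blocks}
Q(h;\omega,c)=Q_{\mathbf h}\big(\omega,c(j_1+\cdot),\dots,c(j_P+\cdot)\big).
\end{equation}

We claim that for each $(\omega_0,c_0)\in\mathcal W\times\mathcal K$ there is a tuple $\mathbf h$ with
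\[ Q_{\mathbf h}(\omega_0,c_0,\dots,c_0)<-n. \]
By homogeneity it is enough to find a negative value. If $\hat\omega_0(c_0(r),c_0(s))=0$ for almost every $(r,s)$, a single function will do, since $\pi^2<10$. Otherwise there are test functions $\alpha,\beta$ with
\[ A=\hat\omega_0\Big(\int\alpha c_0,\int\beta c_0\Big)>0. \]
Let $\mathbf h$ consist of $P$ copies of $\alpha$ followed by $P$ copies of $\beta$. As $\hat\omega_0$ is skew, the value of $Q_{\mathbf h}$ is
\[ P\,Q(\alpha;\omega_0,c_0)+P\,Q(\beta;\omega_0,c_0)-P^2A, \]
which is negative for large $P$. This proves the claim.

By continuity, $(\omega_0,c_0)$ has a neighborhood $\mathcal U\times\mathcal U'$ such that $Q_{\mathbf h}<-n$ whenever the form lies in $\mathcal U$ and all the $c_i$ lie in $\mathcal U'$. Choose a cover of $\mathcal W\times\mathcal K$ by a finite number $N_0$ of these neighborhoods. Let $P_0$ bound the lengths of the corresponding tuples, and let $B$ bound the supremum norms of their entries. Set $L_1=N_0P_0$. At least $P_0$ of the pairs $(\omega,c(j+\cdot))$, $0\leq j<L_1$, lie in one member of the cover. Then \eqref{E:blocks} gives $h$ with $|h|\leq B$ and $Q(h;\omega,c)<-n$. By \eqref{E:Q}, $I(he_i)\leq-1$ for some $i$.

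\emph{Step 2.} Apply Step 1 on consecutive intervals of length $L_1$ to obtain functions $y_1,y_2,\dots$. The vectors $\zeta_j=\int Cy_j$ lie in the closed ball of radius $BL_1$ in $\R^k$. If $L_0$ is large enough, depending only on $n,k,\Omega$, then $k+1$ of them are so close together that
\[ |\omega(\zeta_i,\zeta_j)|=|\omega(\zeta_i,\zeta_j-\zeta_i)|\leq1/k. \]
For these indices,
\[ I\Big(\sum_ja_jy_j\Big)=\sum_ja_j^2I(y_j)-\sum_{i<j}a_ia_j\,\omega(\zeta_i,\zeta_j)\leq-\frac12\sum_ja_j^2. \]
Some non-trivial choice of the $k+1$ coefficients has $\sum_ja_j\zeta_j=0$, and this gives the required $y$.
\end{proof}

The hypothesis $(C_K)$ gives no bound for the bracket on $\fb(F)$. To bound $\omega$ we use instead that the gradient of $\phi$ is tangent to a minimizing geodesic of the leaf.

\begin{lemma}\label{L:short}
For each $\varepsilon>0$ there is $\Lambda_0=\Lambda_0(\varepsilon,n,\kappa_1)$ with the following property. Assume \eqref{E:touch} and put $a=|d\phi_z|$. Suppose that the unit speed geodesic of $F$ leaving $z$ in the direction of $\nabla\phi$ is minimizing on $[0,t]$, and that
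\[ ta^2\geq\varepsilon^2,\qquad a^2\geq2K. \]
Then $f(z)\leq\Lambda_0/a$.
\end{lemma}

\begin{proof}
Define $\mu\in\fb(F)$ by $\ip{\mu}{\xi}=\lambda(\xi(z))$. Then $|\mu|=a$ by \eqref{E:quot}, and $\omega(\xi,\xi')=\ip{[\mu,\xi]}{\xi'}$. The curve $s\mapsto\exp(s\mu/a)$ is a geodesic of $G$ orthogonal to the fibers of the orbit map at $z$, and it projects to the given geodesic of $F$. So it also minimizes on $[0,t]$. In a bi-invariant metric, its first conjugate point occurs at $s=2\pi a/\|\ad\mu\|$. Hence
\begin{equation}\label{E:omega}
\|\omega\|=\|\ad\mu\|\leq2\pi a/t.
\end{equation}

As in \cite{BGKT}, choose an orthonormal frame for $H$ along $\sigma$ with $\nabla_SE_i=-\frac12JE_i$. This is possible since $J$ is skew. Put $\ell=\sqrt{20n}/a$, and write
\[ Y(\ell s)=\sum_iy_i(s)E_i(\ell s),\qquad \xi_Y(\ell s)=\sqrt{\kappa_1}\,C(s)y(s). \]
Then $\|C\|\leq1$ by parts (3) and (4) of Lemma \ref{L:norm}. After multiplication by $\ell$, the expression in Theorem \ref{T:second} becomes the form $I(y)$ of Lemma \ref{L:osc} on $[0,L/\ell]$, with data $\ell^2q$ and $\kappa_1\ell^3\omega$. By \eqref{E:trace} and \eqref{E:omega},
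\[ \tr(\ell^2q)\geq\ell^2(a^2-K)\geq10n,\qquad \|\kappa_1\ell^3\omega\|\leq\Omega:=2\pi\kappa_1(20n)^{3/2}\varepsilon^{-2}. \]
Embed $\fb(F)$ isometrically in $\R^{n^4}$ and extend $\omega$ by zero. Theorem \ref{T:second} and Lemma \ref{L:osc} together force $L/\ell<L_0(n,n^4,\Omega)$.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{T:flat}
For each $\varepsilon>0$ there is $\Lambda=\Lambda(\varepsilon,n,\kappa_1)$ with the following property. Suppose that $x,y\in M$ are joined by a vertical curve of length at most $A$, where $A>0$ and $2KA\leq\varepsilon^2$. If $d(p,x)\geq\Lambda\sqrt A$, then
\[ d(p,x)-d(p,y)\leq2\varepsilon\sqrt A. \]
\end{theorem}

\begin{proof}
Take $\Lambda=\Lambda_0/\varepsilon+3\varepsilon+1$. Lift the curve to $F$, keeping the names $x,y$ for its ends, and let $d_F$ be the distance of $F$. The function
\[ w(t)=\min\{f(z): d_F(x,z)\leq t\} \]
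is continuous and non-increasing. Let $t_1$ be the largest number in $(0,A]$ with $w(t_1)\geq f(x)-3\varepsilon\sqrt A$. For $\eta>0$ and $0\leq t<t_1$, set
\[ \chi(t)=2\varepsilon\sqrt t+\frac{\eta t}{t_1-t}. \]
The function $f+\chi(d_F(x,\cdot))$ attains its minimum over the open ball of radius $t_1$ about $x$ at some point $z$.

Suppose that $t=d_F(x,z)>0$. Let $z'$ be the midpoint of a minimizing geodesic from $z$ to $x$. The function $r=t/2+d_F(z',\cdot)$ is smooth near $z$, and $r\geq d_F(x,\cdot)$ with equality at $z$. Since $\chi$ is increasing,
\[ \phi=f(z)+\chi(t)-\chi(r) \]
satisfies \eqref{E:touch}. Its gradient at $z$ points along the minimizing geodesic to $x$ and has length $a=\chi'(t)\geq\varepsilon/\sqrt t$. In particular $ta^2\geq\varepsilon^2$ and $a^2\geq\varepsilon^2/A\geq2K$. Lemma \ref{L:short} gives $f(z)\leq\Lambda_0\sqrt A/\varepsilon$. This is impossible, because
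\[ f(z)\geq w(t_1)\geq(\Lambda-3\varepsilon)\sqrt A. \]

Thus $z=x$. Letting $\eta\to0$ and using continuity, we obtain $w(t_1)\geq f(x)-2\varepsilon\sqrt{t_1}$. The maximality of $t_1$ now forces $t_1=A$, and the theorem follows.
\end{proof}

\begin{corollary}\label{C:lip}
Given $\nu,r,\eta>0$, there is $\delta_0=\delta_0(\nu,r,\eta,n,\kappa_1)>0$ such that if $K\leq\delta_0$, $d(p,x)\geq1/\delta_0$ and $d_\nu(x,y)\leq r$, then
\[ d(p,x)-d(p,y)\leq d_\nu(x,y)+\eta. \]
\end{corollary}

\begin{proof}
Take $x'$ as in Lemma \ref{L:gnu}, so that $d(p,x')\geq d(p,x)-d_\nu(x,y)\geq1/\delta_0-r$. Apply Theorem \ref{T:flat} to $x'$ and $y$, with $A=\sqrt\nu\,r$ and $\varepsilon=\eta/(2\sqrt A)$.
\end{proof}

\section{Splitting and almost splitting}\label{S:SP}

\begin{proof}[Proof of Theorem A]
Let $b_\pm(x)=\lim_{t\to\infty}(d(x,\gamma(\pm t))-t)$, so that $b=b_+$ and $b_\pm(\gamma(\pm s))=-s$ for all $s\in\R$. By Corollary \ref{C:lip}, both functions are $1$-Lipschitz for $d_\nu$, for every $\nu>0$. Letting $\nu\to\infty$ shows that they are constant on leaves. It also follows that $\gamma$ is a line for $d_\nu$, and that
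\[ b_\pm(x)\leq d_\nu(x,\gamma(\pm t))-t\leq d(x,\gamma(\pm t))-t. \]
Hence $b_\pm$ are the Busemann functions of $\gamma$ for each of the Riemannian metrics $g_\nu$.

By Lemma \ref{L:gnu} and the Riemannian Laplacian comparison theorem,
\[ \Delta_{g_\nu}b_\pm\leq c_\nu:=\sqrt{(n+m-1)\kappa_1/(2\nu)} \]
in the sense of distributions. The volume form of $g_\nu$ is a constant multiple of that of $g$, and the vertical gradient of $b_\pm$ vanishes. So for every test function $\psi\geq0$,
\[ -\int_M\ip{\nabla b_\pm}{\nabla\psi}_g\,dV_g\leq c_\nu\int_M\psi\,dV_g. \]
Letting $\nu\to\infty$ shows that $b_\pm$ are superharmonic for $g$.

We now conclude as in \cite{CG}. The sum $b_++b_-$ is non-negative and vanishes on $\gamma$, so it is identically zero by the strong maximum principle. Thus $b$ is harmonic, hence smooth, and $|\nabla b|=1$ as for any smooth Busemann function. Since the leaves are minimal, $b$ descends to a harmonic function with unit gradient on each local quotient. These quotients have $\Ric_H=\cR(\cdot,0)\geq0$, so the Bochner formula shows that the gradient is parallel there. In other words, $\nabla b$ is parallel for the Bott connection.

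The field $\nabla b$ is complete and basic, and it projects to Killing fields. Its flow therefore gives a diffeomorphism $\R\times N\to M$ and preserves both the foliation and the transverse metric. As $\nabla b$ is a unit normal to $N$, the transverse metric becomes $dt^2+h_N$. The flow lines are unit speed horizontal curves along which the $1$-Lipschitz function $b$ grows at unit rate. So they are lines for $d$.
\end{proof}

A proper geodesic space with more than one end contains a line. Theorem A thus has the usual consequence.

\begin{corollary}
Suppose that $M$ satisfies $(C_0)$. If $M$ has more than one end, then it splits as in Theorem A with $N$ compact. If $\Ric_H$ is positive definite at one point, then $(M,d)$ contains no line.
\end{corollary}

\begin{proof}[Proof of Theorem B]
We use the following Riemannian theorem; see \cite{AG} and \cite[Proposition 6.2 and Theorem 6.62]{CC}. For each $\varepsilon>0$ and each bound on the dimension there is $\beta>0$ with this property. If a complete Riemannian manifold has $\Ric\geq-\beta$, the points $q_\pm$ are at distance at least $1/\beta$ from $o$, and their excess at $o$ is at most $\beta$, then the excess is at most $\varepsilon/2$ on the ball of radius $1/\varepsilon$ about $o$, and this ball is within Gromov--Hausdorff distance $\varepsilon$ of a ball in a product $\R\times Y$.

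As $\dim M\leq n^2$, we may fix such a $\beta\leq\min(1,\varepsilon)$ in terms of $\varepsilon$ and $n$. Set
\[ \nu=\kappa_1/\beta,\qquad r=1+1/\beta,\qquad \eta=\beta/8. \]
Let $\delta_0=\delta_0(\nu,2r,\eta,n,\kappa_1)$ be given by Corollary \ref{C:lip}, and choose $\delta\leq\beta/8$ with $1/\delta\geq r+1/\delta_0$. Then $g_\nu$ has $\Ric\geq-\beta$. Also, the functions $f_\pm=d(p_\pm,\cdot)-d(p_\pm,o)$ satisfy
\begin{equation}\label{E:almost}
f_\pm(x)-f_\pm(y)\leq d_\nu(x,y)+\eta\qquad\text{whenever } d(o,x),\,d(o,y)\leq r.
\end{equation}

Let $q_\pm$ be the point at distance $r$ from $o$ on a $d$-minimizer from $o$ to $p_\pm$. Then $f_\pm(q_\pm)=-r$, so
\[ 1/\beta\leq r-\eta\leq d_\nu(o,q_\pm)\leq r. \]
Since $f_++f_-=e-e(o)\geq-\delta$, we have $f_+(q_-)\geq r-\delta$. Now \eqref{E:almost} gives $d_\nu(q_+,q_-)\geq2r-\delta-\eta$. Hence the Riemannian excess
\[ e_\nu(x)=d_\nu(x,q_+)+d_\nu(x,q_-)-d_\nu(q_+,q_-) \]
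satisfies $e_\nu(o)\leq\delta+\eta\leq\beta$. The quoted theorem applies to $g_\nu$ and gives the second assertion.

Finally, suppose that $d(o,x)<1/\varepsilon$. Then $d_\nu(o,x)<1/\varepsilon$, so $e_\nu(x)\leq\varepsilon/2$. Using \eqref{E:almost} with $y=q_\pm$, and the bound $d_\nu(q_+,q_-)\leq2r$, we find
\[ e(x)=e(o)+f_+(x)+f_-(x)\leq\delta+2\eta+e_\nu(x)\leq\varepsilon.\qedhere \]
\end{proof}

Because the constants are uniform, the estimate passes to limit spaces.

\begin{corollary}
Let the proper metric space $X$ be a pointed Gromov--Hausdorff limit of Carnot--Carath\'eodory spaces $(M_j,d_j)$ satisfying $(C_{K_j})$, where $K_j\to0$ and $n$, $\kappa/\rho$ are fixed. If $X$ contains a line $\gamma$, then its Busemann functions satisfy $b_++b_-\equiv0$, and every point of $X$ lies on a line along which $b_+$ decreases at unit rate.
\end{corollary}

\begin{proof}
Fix $x\in X$, then $\varepsilon$ small and $t>1/\delta$. Apply Theorem B to points of $M_j$ converging to $\gamma(0)$, $\gamma(\pm t)$ and $x$. This gives $0\leq b_+(x)+b_-(x)\leq\varepsilon$, and so $b_++b_-\equiv0$. As $X$ is a proper geodesic space, there are rays from $x$ along which $b_+$ and $b_-$ respectively decrease at unit rate. Since $b_+=-b_-$ is $1$-Lipschitz, their union is a line.
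\end{proof}

\section{Examples}\label{S:EX}

\subsection{Yang--Mills connections}
Let $M\to B$ be a connected principal bundle over a complete manifold with $\Ric\geq0$, whose structure group carries a bi-invariant metric. Let $H$ be a Yang--Mills connection whose curvature $\Theta$ is bounded and satisfies
\[ \sum_{i,j}\lambda(\Theta(E_i,E_j))^2\geq4\rho|\lambda|^2. \]
The Yang--Mills equation says that the middle term of $\cR$ vanishes, so $(C_0)$ holds. By Theorem A, the total space contains a Carnot--Carath\'eodory line only if $B$ is isometric to a product $\R\times B'$. The converse is clear, since a horizontal lift of a line is a line. When $M$ is a Carnot group of step $2$, the function $b$ is affine on $B=\R^n$, and we recover the description of lines in \cite{Kishimoto,HL}.

\subsection{Sasakian and K-contact manifolds}
Let $M$ be a K-contact manifold with contact form $\theta$, unit Killing Reeb field $Z$ and almost complex structure $J$ on $H=\ker\theta$, normalized so that $d\theta(X,Y)=\ip{JX}{Y}$. Then $T=d\theta\otimes Z$. The local quotients are almost K\"ahler, so their fundamental form $d\theta$ is co-closed as well as closed. Hence
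\[ \cR(v,\lambda)=\Ric_H(v,v)+\frac n4|\lambda|^2, \]
and $(C_K)$ holds with $\rho=n/4$ and $\kappa=1$ as soon as $\Ric_H\geq-K$. In the Sasakian case, $\Ric_H$ is the Tanaka--Webster Ricci curvature.

Here Theorem A can be sharpened. See \cite{NNP} for a splitting theorem on almost K\"ahler manifolds.

\begin{theorem}
Let $M$ be a complete, simply connected K-contact manifold with $\Ric_H\geq0$ that contains a Carnot--Carath\'eodory line. Then $M=\R^2\times M'$, with contact form $x\,dy+\theta'$ and transverse metric $dx^2+dy^2+h'$. Here $(M',\theta',h')$ is a complete K-contact manifold, or $M'=\R$ if $\dim M=3$. In the latter case $M$ is the Heisenberg group.
\end{theorem}

\begin{proof}
Put $x=b$, $X=\nabla b$ and $Y=JX$. On a local quotient, contraction with the parallel field $X$ commutes with the Hodge Laplacian. So the Hodge Laplacian annihilates the form $\iota_Xd\theta=Y^\flat$, which has unit length. The Bochner formula shows that $Y$ is parallel. As $M$ is simply connected, $Y^\flat=dy$ for a function $y$ that is constant on leaves.

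Set $\hat Y=Y+xZ$ and $\theta'=\theta-x\,dy$. Since $[X,Y]=-Z$ and $[X,Z]=0$, the fields $X$ and $\hat Y$ commute. Both are complete, because $x$ is constant along the orbits of $\hat Y$. Both have zero contraction with $\theta'$ and with $d\theta'$, and both project to parallel fields. They generate an action of $\R^2$ that translates the values of $(x,y)$. This action identifies $M$ with $\R^2\times M'$, where $M'=\{x=y=0\}$, and it preserves $\theta'$ and the transverse metric. Along $M'$, the bundle $H\cap TM'$ is the $J$-invariant orthogonal complement of $X$ and $Y$. So the K-contact structure restricts to the closed, simply connected submanifold $M'$, and the result follows.
\end{proof}

\subsection{The role of the mixed term}
Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant orthonormal coframe on the unit sphere $S^3=SU(2)$. On $M=S^3\times\R^3$, put
\[ \theta_i=dz_i-\sigma_i,\qquad g=\sum_i\sigma_i^2+\sum_i\theta_i^2. \]
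The projection to $S^3$ is a Riemannian submersion with totally geodesic fibers, and $H$ is the common kernel of the $\theta_i$. From $d\sigma_1=\pm2\,\sigma_2\wedge\sigma_3$ and its cyclic permutations we compute
\begin{gather*}
\Ric_H(v,v)=2|v|^2,\qquad \sum_i|T(v,E_i)|^2=8|v|^2,\\
\frac14\sum_{i,j}\lambda(T(E_i,E_j))^2=2|\lambda|^2.
\end{gather*}
Thus $(C_0)$ would hold if the middle term of $\cR$ were omitted. The distance $d$ is left-invariant on a non-compact group, so $(M,d)$ contains a line. However, $S^3$ has no non-zero parallel vector field, and the conclusion of Theorem A fails.

\end{document}
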